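\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\overline{\delta}}
\newcommand{\mb}{m_{\rm b}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Dense sets avoiding unit distances have block structure]{Dense sets avoiding unit distances have block structure in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subset of $\R^n$ has block structure if it splits into pieces such that distances within a piece are below $1$ and distances between pieces are above $1$. We prove that, for all large $n$, every measurable subset of $\R^n$ with no two points at distance $1$ acquires block structure when a suitable set of upper density at most $2.61^{-n}$ is deleted. The largest density $m_1(\R^n)$ of such a set is at least $\frac14(2.598\ldots)^{-n}$. Hence sets of nearly maximal density have block structure apart from an exponentially small proportion of their points, and $m_1(\R^n)$ is asymptotic to the largest density of a set with block structure. This answers, in high dimensions, a question raised by Keleti, Matolcsi, Oliveira, and Ruzsa. We deduce that colorings by tiles attain the chromatic number of $\R^n$ up to a factor $5n^2$.
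\end{abstract}

\maketitle

\section{Introduction}

A set $A\subseteq\R^n$ is \textit{$1$-avoiding} if no two of its points are at distance $1$. Two classical parameters measure how large such sets can be. One is $m_1(\R^n)$, the supremum of the upper densities of measurable $1$-avoiding sets. The other is the chromatic number $\chi(\R^n)$, the least number of $1$-avoiding sets that cover the space.

In the plane we have $0.22936\le m_1(\R^2)\le 0.2470$. The lower bound is due to Croft~\cite{Croft}, who trimmed disks of diameter $1$ so as to keep them more than $1$ apart. The upper bound, which settled a conjecture of Erd\H{o}s, is due to Ambrus, Csisz\'arik, Matolcsi, Varga, and Zs\'amboki~\cite{ACMVZ}.

In high dimensions, Frankl and Wilson~\cite{FW} showed that $m_1(\R^n)$ decays exponentially, and Bachoc, Passuello, and Thiery~\cite{BPT} reached the upper bound $(1.268+o(1))^{-n}$. Larman and Rogers~\cite{LR} gave the lower bound $(3+o(1))^{-n}$. Both bounds have recently been improved:
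\begin{equation}\label{eq:known}
\frac14\Bigl(\frac{3\sqrt3}{2}\Bigr)^{-n}\le m_1(\R^n)\le(2+o(1))^{-n}.
\end{equation}
The base $3\sqrt3/2=2.5980\ldots$ was found by Hoffman~\cite{Hoffman}. The stated form of the lower bound is due to Davies~\cite{Davies2}, and both papers prove that $\chi(\R^n)\le(3\sqrt3/2+o(1))^n$. The upper bound in~\eqref{eq:known} is due to Davies~\cite{Davies1}, who also showed that
\begin{equation}\label{eq:transfer}
\chi(\R^n)\ge 1/m_1(\R^n)\qquad\text{for $n\ge4$,}
\end{equation}
with no measurability assumption on the colors. He conjectured that one of the two bases in~\eqref{eq:known} is the true one.

The constructions just mentioned all avoid distance $1$ for the same reason. Following Keleti, Matolcsi, Oliveira, and Ruzsa~\cite{KMOR}, say that a set has \textit{block structure} if it can be partitioned into \textit{blocks} so that $\|x-y\|<1$ for points in one block and $\|x-y\|>1$ for points in two different blocks. Write $\mb(\R^n)$ for the supremum of the upper densities of measurable sets with block structure. To determine $\mb(\R^n)$ is a packing problem, open to the tools of convex geometry, and it is shown in~\cite{KMOR} that $\mb(\R^n)<2^{-n}$ for $n\ge2$. That paper asks whether $1$-avoiding sets of maximal or nearly maximal density must have block structure, or can be modified so as to have it. It also shows that positive density alone is not enough.

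Two results point in this direction. Cohen and Mani~\cite{CM} proved that dense $1$-avoiding sets in the plane have an excess of pairs at distance about $2$, as a lattice of blocks does. On the sphere, Ibiapina, Gomes, Pio, Belo, and Ferreira~\cite{IGPBF} proved that two opposite caps form a largest set without orthogonal pairs.

We answer the question in high dimensions. Our main result, stated in \S\ref{sec:main} and proved in \S\S\ref{sec:clusters} and~\ref{sec:triples}, is that for large $n$ \textit{every} measurable $1$-avoiding set $A\subseteq\R^n$ has a subset $A'$ with block structure such that
\[
\ud(A\setminus A')\le 2.61^{-n}.
\]
What matters is that $2.61>3\sqrt3/2$. If the density of $A$ is within a subexponential factor of $m_1(\R^n)$, then by~\eqref{eq:known} only an exponentially small proportion of $A$ is deleted. In particular,
\[
\lim_{n\to\infty} m_1(\R^n)/\mb(\R^n)=1.
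\]
In \S\ref{sec:consequences} we show that the chromatic number is also attained, up to a polynomial factor, by colorings whose classes have block structure. We show there as well that its growth rate is exactly $3\sqrt3/2$ if the classical lower bound for kissing numbers has the right exponent. The proof gives no explicit bound on how large $n$ must be, and the question remains open in the plane.

\subsection{Preliminaries and notation}\label{sec:prelim}

We write $\lambda$ for Lebesgue measure, $B(p,r)$ for a closed ball, and $V(r)=r^nV(1)$ for the volume of a ball of radius $r$ in $\R^n$. The upper density of a measurable set is $\ud(A)=\limsup_{t\to\infty}\lambda(A\cap[-t,t]^n)/(2t)^n$. The total mass of a measure $\mu$ is $|\mu|$. A measure on $\R^n$ \textit{lies under $A$} if it has a density $f$ with $0\le f\le\mathbf 1_A$. For random vectors, $\Cov(X,Y)=\E\,(X-\E X)\cdot(Y-\E Y)$ and $\Var X=\Cov(X,X)$ are scalars.

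In \S\S\ref{sec:clusters} and~\ref{sec:triples} the dimension tends to infinity along a sequence, and we pass to subsequences freely. Sets, measures, and points depend on $n$. \textit{Constants} do not, and \textit{bounded} means bounded by a constant. The letter $C$ denotes constants that may change from line to line. For a constant $r>0$, a measure $\mu$ has \textit{size} $r$ if $|\mu|=e^{o(n)}V(r)$, and \textit{size at least} $r$ if $|\mu|\ge e^{o(n)}V(r)$. A \textit{substantial part} of $\mu$ is a measure $\mu'\le\mu$ with $|\mu'|=e^{o(n)}|\mu|$. By the pigeonhole principle, a function of bounded oscillation varies by at most $1/n$ on the support of some substantial part, provided it is continuous.

Fathi~\cite{Fathi} proved that the squared quadratic Wasserstein distance between two probability measures, one of them centered, is at most twice the sum of their relative entropies with respect to the standard Gaussian measure. Equivalently, centered random vectors $X$, $Y$ with finite second moments can be coupled so that $\E\,X\cdot Y\ge h(X)+h(Y)-n\log2\pi$, where $h$ is differential entropy. Rescale $X$ so that the right-hand side equals $n$. Since $nV(1)^{2/n}\to2\pi e$, we obtain the following.

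\begin{lemma}\label{lem:fathi}
Bounded random vectors in $\R^n$ with densities at most $1/V(r_1)$ and $1/V(r_2)$ can be coupled so that their covariance is at least $(1-o(1))r_1r_2$.
\end{lemma}

We also need some standard facts from information theory; see~\cite{CT} for~\eqref{eq:epi} and~\eqref{eq:capacity}, and~\cite{EM,PP} for~\eqref{eq:posterior}. Write $I$ for mutual information and $H(\nu\,\|\,\mu)=\int\log(d\nu/d\mu)\,d\nu$, where $\mu$ is any finite measure. For $X\in\R^n$ put $N(X\mid Y)=\frac{n}{2\pi e}e^{2h(X\mid Y)/n}$. Let $Z$ be independent noise whose coordinates are independent centered Gaussians of variance $1/n$. The entropy power inequality and de Bruijn's identity give
\begin{equation}\label{eq:epi}
N(X+\sqrt t Z\mid Y)\ge N(X\mid Y)+t,\qquad h(X+\sqrt tZ)-h(X)\le\frac{2t}{n}\int\|\nabla f\|^2,
\end{equation}
the latter when $X$ has density $f^2$ with $f$ Lipschitz and compactly supported. If $W$ is a bounded random vector of any dimension and $S=W+\sqrt tZ$, then
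\begin{equation}\label{eq:capacity}
I(W;S)\le\frac{n}{2t}\,\E\|W\|^2.
\end{equation}
If moreover $\Sigma=\Sigma(S)$ is the covariance matrix of $W$ given $S$, then
\begin{equation}\label{eq:posterior}
\nabla_S\,\E[W\mid S]=\frac nt\,\Sigma,\qquad \frac{d}{dt}\,\E\tr\Sigma=\frac n{t^2}\,\E\tr\Sigma^2.
\end{equation}

\section{Deleting a small set leaves block structure}\label{sec:main}

\begin{theorem}\label{thm:main}
There is an $n_0$ such that, for $n\ge n_0$, every measurable $1$-avoiding set $A\subseteq\R^n$ has a measurable subset $A'$ with block structure and $\ud(A\setminus A')\le2.61^{-n}$.
\end{theorem}

Call a triple $(x,y,z)$ \textit{broken} if
\[
\|x-y\|<1,\qquad\|y-z\|<1,\qquad\|x-z\|>1.
\]
A $1$-avoiding set has block structure exactly when the relation $\|x-y\|<1$ is transitive on it, that is, when it contains no broken triple. We will prove the following local statement, which says that disjoint broken triples cannot take up much room.

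\begin{theorem}\label{thm:triples}
There are constants $R$ and $n_0$ with the following property. Let $n\ge n_0$ and let $A\subseteq\R^n$ be measurable and $1$-avoiding. Let $\Theta$ be a measure on broken triples whose three marginals lie under $A$, the middle one being supported in a ball of radius $R$. Then $|\Theta|\le\frac13\,2.61^{-n}V(R)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:triples}]
List all triples $(Q_1,Q_2,Q_3)$ of disjoint open balls with rational centers and radii such that $Q_1\times Q_2\times Q_3$ consists of broken triples. Process them in order. At each step let $t$ be the least of the measures of what remains of $A$ in the three balls. Delete a subset of measure $t$ from each of these three remainders, deleting the smallest one entirely. If $t>0$, record $t^{-2}$ times Lebesgue measure on the product of the three deleted sets.

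The set $A'$ left at the end misses one ball of every listed triple, so it contains no broken triple. Let $\Theta$ be the sum of the recorded measures. Its three marginals add up to Lebesgue measure on $A\setminus A'$. Theorem~\ref{thm:triples} bounds $\Theta\{y\in B(p,R)\}$ for each $p$. Integrating over $p$, we get for every cube $Q$
\[
\lambda\bigl((A\setminus A')\cap Q\bigr)\le3\,\Theta\{y\in Q+B(0,1)\}\le2.61^{-n}\lambda\bigl(Q+B(0,R+1)\bigr).
\]
Now let $Q$ grow.
\end{proof}

Here is the plan for Theorem~\ref{thm:triples}. Consider two balls of radius $r$ in high dimension, with centers at distance $d$. If almost all points of one are within distance $1$ of almost all points of the other, whichever way we pair them, then $d^2+4r^2\le1$ up to a small error. If they are farther than $1$ apart, then $d\ge1$. So three such balls can form a broken triple only when $2\sqrt{1-4r^2}\ge1$, that is, when $r\le\sqrt3/4=0.4330\ldots$. On the other hand, Blichfeldt's method~\cite{Blichfeldt} shows that blocks of volume $V(r)$ have density at most $(1+1/(r\sqrt2)+o(1))^{-n}$. Density $2.61^{-n}$ therefore calls for $r>0.4391$, which is too large for a broken triple.

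Both halves of this reasoning have to be carried out without knowing that blocks exist. In \S\ref{sec:clusters} we prove a substitute for Blichfeldt's bound that produces large clusters in any dense $1$-avoiding set. It applies to matchings between two parts of the set as well. In \S\ref{sec:triples} we use this to show that large clusters interact in the same way as balls.

We close this section by noting that the constant $2.61$ cannot be raised beyond $16$. Take three open balls of radius $1/6$ with collinear centers at spacing $2/3$. Their union is $1$-avoiding and lies in an open ball of radius $5/6$. Place a translate of it at every point of a maximal $8/3$-separated set. The result is $1$-avoiding, and a subset with block structure must miss a whole ball in each translate. So one has to delete a set of upper density at least $V(1/6)/V(8/3)=16^{-n}$.

\section{Large clusters in $1$-avoiding sets}\label{sec:clusters}

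\subsection{Counting pairs near a missing distance}

Our only use of harmonic analysis is the next lemma. It concerns the radialized correlation function, as in~\cite{OV,KMOR}, and rests on the classical fact that radial Fourier transforms in $\R^n$ have about $n/2$ derivatives (Schoenberg~\cite{Schoenberg}). We claim no novelty for it; Fourier bounds of exponential strength already underlie the upper bound in~\eqref{eq:known}.

Let $f,g\ge0$ be bounded measurable functions of compact support on $\R^n$, where $n\ge3$. For an interval $U$, let $P(U)$ be the integral of $f(x)g(y)$ over all pairs with $\|x-y\|^2\in U$. Call $s\ge0$ a \textit{gap} if $s=0$ or if $f(x)g(y)=0$ whenever $\|x-y\|^2=s$.

\begin{lemma}\label{lem:fourier}
Let $\ell>0$.
\begin{enumerate}
\item If $s$ is a gap, then $P([s-\ell,s+\ell])\le4n\,V(\sqrt\ell)\,\|f\|_2\|g\|_2$.
\item If $s$ and $s+\ell$ are gaps, then $P([s,s+\ell])\le16n\,V(\sqrt\ell/2)\,\|f\|_2\|g\|_2$.
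\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega_j(t)$ be the average of $\cos(t\xi_1)$ over $\xi\in S^{j-1}$, and put
\[
\psi_j(s,t)=\frac{\pi^{j/2}}{\Gamma(j/2)}\,s^{j/2-1}\,\Omega_j(t\sqrt s)=\pi^{j/2}\sum_{i\ge0}\frac{(-t^2/4)^i\,s^{i+j/2-1}}{i!\,\Gamma(i+j/2)}.
\]
The series shows that $\partial_s\psi_j=\pi\psi_{j-2}$ for $j\ge3$. By Fourier inversion, $P$ has the density
\[
\psi(s)=(2\pi)^{-n}\int\widehat f(\xi)\overline{\widehat g(\xi)}\,\psi_n(s,\|\xi\|)\,d\xi.
\]
Let $k=\lfloor(n-1)/2\rfloor$. Since $|\Omega_j|\le1$, we may differentiate $k$ times under the integral, and
\begin{equation}\label{eq:derivatives}
|\psi^{(j)}(s)|\le\frac{\pi^{n/2}s^{n/2-j-1}}{\Gamma(n/2-j)}\,\|f\|_2\|g\|_2\qquad(0\le j\le k,\ s>0).
\end{equation}
Now $n/2-k\in\{1/2,1\}$ and $\pi^{n/2}/k!\le nV(1)$. So for every interval $U\subseteq[0,\infty)$ of length at most $\ell$,
\begin{equation}\label{eq:top}
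\frac1{k!}\int_U|\psi^{(k)}|\le2nV(1)\,\ell^{n/2-k}\,\|f\|_2\|g\|_2.
\end{equation}

At a gap $s$, all $\psi^{(j)}$ with $j<k$ vanish. For $s=0$ this follows from~\eqref{eq:derivatives}. For $s>0$, restrict $f$ and $g$ to compact subsets of $\{f>0\}$ and $\{g>0\}$. The resulting density vanishes near $s$, and~\eqref{eq:derivatives} lets us pass to the limit in $L^2$.

Taylor's formula at $s$ bounds the integral of $\psi$ on either side of $s$ by $\ell^k$ times~\eqref{eq:top}, which gives~(1). For~(2), let $q$ be the monic Chebyshev polynomial of degree $k$ for $U=[s,s+\ell]$, so that $|q|\le2(\ell/4)^k$ on $U$. Integration by parts gives $\int_U\psi=\frac{(-1)^k}{k!}\int_U\psi^{(k)}q$, and we apply~\eqref{eq:top} again.
\end{proof}

\subsection{A substitute for Blichfeldt's bound}

We work in a bilinear setting, to which all our applications will be reduced. Let $\mu$ be a measure on pairs $\omega=(u,v)\in\R^n\times\R^n$, supported in $\{\|\omega\|\le L\}$ for a constant $L$. Let $\gamma$ be a real number, which may depend on $n$. Write $m(\omega)=(u+v)/2$. Throughout this subsection we assume the following.
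\begin{itemize}
\item[(C1)] The two marginals of $\mu$ have densities at most $\Lambda^{-n}$ and $\Lambda^n$, for some constant $\Lambda>0$.
\item[(C2)] Uniformly for $(u,v)$ and $(u',v')$ in the support of $\mu$,
\[
u\cdot v=\gamma+\tfrac12+o(1)\qquad\text{and}\qquad u\cdot v'\le\gamma+\tfrac12+o(1).
\]
\item[(C3)] For every constant $b>0$ there is a constant $\e>0$ such that, for large $n$,
\[
(\mu\otimes\mu)\{|u\cdot v'-\gamma|\le\e\}\le V(b)^2.
\]
\end{itemize}
In the basic example $u=v$ ranges over a $1$-avoiding subset of a thin spherical shell, and $u\cdot v'>\gamma$ expresses that two points are less than $1$ apart.

A \textit{$b$-cluster} is a probability measure $\nu\le\mu/V(b)$ such that, for some constant $\e>0$,
\[
(\nu\otimes\nu)\{u\cdot v'>\gamma+\e\}\to1.
\]

\begin{proposition}\label{prop:cluster}
Let $a$ and $r$ be positive constants. Suppose that $\mu$ has size at least $r$ and that $m$ takes its values in a ball of radius $a+o(1)$. Then $r\le a$. If $0<b<r$ and
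\begin{equation}\label{eq:angles}
\arcsin\frac br<\arcsin\frac ba+\arcsin\min\Bigl\{1,\frac1{a\sqrt2}\Bigr\},
\end{equation}
then there is a $b$-cluster along a subsequence.
\end{proposition}

The cluster will be the distribution of a random walk after a bounded number of steps. By~(C3) the walk cannot cross the barrier $u\cdot v'=\gamma$, while the entropy power inequality forces it to spread. The use of a weak Gaussian observation to make conditional covariances small is borrowed from stochastic localization; see Eldan~\cite{Eldan} and El Alaoui and Montanari~\cite{EM}.

\begin{lemma}\label{lem:walk}
Let $G$, $J$, $c$, $\ell$ be positive constants with $\ell<1/\sqrt2$, and let $z_0\in\R^n$. Let $E\subseteq\{1/2\le\|z\|\le1\}$ be measurable. Let $K(z,\cdot)$, for $z\in E$, be a measurable family of probability measures on pairs such that
\[
\int_EK(z,\cdot)\,dz\le(G+o(1))^n\mu\qquad\text{and}\qquad\Bigl\|m(\omega)-z_0-\frac{cz}{\|z\|}\Bigr\|\le\ell+o(1)
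\]
for $K(z,\cdot)$-almost all $\omega$, uniformly in $z$. Suppose there is a Lipschitz function $f$, vanishing outside $E$, with
\[
\int f^2=1,\qquad f^2\le C^n/V(1),\qquad4\int\|\nabla f\|^2\le(J+o(1))n^2.
\]
Then there is a $b$-cluster for every positive constant $b<1/(G\sqrt J)$.
\end{lemma}

\begin{proof}
\textit{The walk.} Let $T$ have density $f^2$ and, given $T$, let $\omega$ have law $K(T,\cdot)$. Fix a small constant $\sigma>0$ and put
\[
W=(T/\sigma,\ \sigma^2\omega)\in\R^n\times\R^{2n},\qquad S=(S^{(1)},S^{(2)})=W+\sqrt t\,Z.
\]
Since $W$ is bounded, the second identity in~\eqref{eq:posterior} lets us choose $t\in[1,2]$, depending on $n$, so that
\begin{equation}\label{eq:pure}
\E\tr\Sigma^2=O(1/n).
\end{equation}
Let $\nu_S$ be the law of $\omega$ given $S$, and let $(\bar u(S),\bar v(S))$ be its mean.

Let $S_0$ be distributed as $S$. Given $S_i$, draw $(T_{i+1},\omega_{i+1})$ from the law of $(T,\omega)$ given $S=S_i$. Form the corresponding vector $W_{i+1}$, and set $S_{i+1}=W_{i+1}+\sqrt tZ_{i+1}$ with fresh noise. The Markov chain $(S_i)$ is stationary and reversible.

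\textit{The walk does not cross the barrier.} Write $S_i=W_{i+1}+\sqrt tZ'_{i+1}$. Then $W_{i+1}$, $Z'_{i+1}$, and $Z_{i+1}$ are independent, and $Z'_{i+1}$ is distributed as $Z$. Interpolate by
\[
S_{i+x}=W_{i+1}+\sqrt t\,\Bigl(Z'_{i+1}\cos\frac{\pi x}2+Z_{i+1}\sin\frac{\pi x}2\Bigr)\qquad(0\le x\le1).
\]
Every $S_x$ is distributed as $S$. For nonintegral $x$, the velocity $dS_x/dx$ is independent of $S_x$ and is distributed as $\frac\pi2\sqrt t Z$. Put $\Phi(x)=\bar u(S_0)\cdot\bar v(S_x)$. The first identity in~\eqref{eq:posterior} and~\eqref{eq:pure} give
\begin{equation}\label{eq:speed}
\E\,\Phi'(x)^2\le Cn\,\E\tr\Sigma^2\le C.
\end{equation}

We claim that there is a constant $\e>0$ such that
\begin{equation}\label{eq:avoid}
\Prob\bigl(|\Phi(x)-\gamma|\le\e\bigr)\to0\qquad\text{for every fixed $x\ge0$.}
\end{equation}
The law of $\omega$ is at most $C^n\mu/V(1)$. With probability tending to $1$ we have $\|S\|\le C$. In that case the likelihood $\exp(-n\|S-W\|^2/2t)$ lies between $C^{-n}$ and $1$ for all possible values of $W$, so $\nu_S\le C^n\mu/V(1)$ too. By~(C3) there is thus a constant $\e>0$ such that $\nu_{S_0}\otimes\nu_{S_x}$ gives mass $o(1)$ to $\{|u\cdot v'-\gamma|\le2\e\}$, with probability tending to $1$. Under this product measure $u\cdot v'$ has mean $\Phi(x)$. Its variance is at most $C(\|\Sigma(S_0)\|_{\rm op}+\|\Sigma(S_x)\|_{\rm op})$, which tends to $0$ in probability by~\eqref{eq:pure}. This proves~\eqref{eq:avoid}.

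Next we locate $\Phi(0)$. With probability tending to $1$, the unit vectors in the directions of $S^{(1)}$ and $T$ differ by at most $8\sigma$. Then $m(\omega)$ is within $\ell+8c\sigma+o(1)$ of a point determined by $S$. By~(C2),
\[
\gamma+\tfrac12-\bar u(S)\cdot\bar v(S)+o(1)=\Cov(u,v\mid S)\le\Var(m\mid S)\le(\ell+8c\sigma)^2+o(1),
\]
where the last error tends to $0$ in probability. Take $\sigma$ so small that $\ell+8c\sigma<1/\sqrt2$. Then $\Prob(\Phi(0)>\gamma)\to1$.

Fix a positive integer $k$ and a constant $M$. By~\eqref{eq:speed} and the Cauchy--Schwarz inequality, outside an event of probability $Ck/M^2$ we have $|\Phi(x)-\Phi(x')|\le M|x-x'|^{1/2}$ on $[0,2k]$. Apply~\eqref{eq:avoid} at the points of a fixed subdivision of $[0,2k]$ with mesh less than $(\e/M)^2$. Between consecutive points $\Phi$ cannot pass from above $\gamma+\e$ to below $\gamma-\e$. As $M$ is arbitrary, $\Prob(\Phi(2k)>\gamma+\e)\to1$.

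Let $\nu=\E[\nu_{S_k}\mid S_0]$ be the law of $\omega_{k+1}$ given $S_0$. By reversibility, the endpoints of two independent $k$-step walks from $S_0$ are jointly distributed as $(S_0,S_{2k})$. Using the variance bound once more, we get
\begin{equation}\label{eq:inside}
\E\,(\nu\otimes\nu)\{u\cdot v'>\gamma+\e/2\}=\E\,(\nu_{S_0}\otimes\nu_{S_{2k}})\{u\cdot v'>\gamma+\e/2\}\to1.
\end{equation}

\textit{The walk spreads.} Let $i\ge1$ and $T'_i=\sigma S_i^{(1)}=T_i+\sigma\sqrt tZ_i^{(1)}$. Given $\omega_i$, the vector $S_i^{(2)}$ is independent of $(S_0,T_i')$. So data processing and~\eqref{eq:capacity} give
\[
I(T_{i+1};S_0)\le I(S_i;S_0)\le I(T_i';S_0)+I(\omega_i;S_i^{(2)})\le I(T'_i;S_0)+n\sigma^4L^2/2.
\]
Expand the mutual informations at both ends as differences of entropies and apply both parts of~\eqref{eq:epi}. For $N_i=N(T_i\mid S_0)$ this yields
\[
N_{i+1}\ge(N_i+\sigma^2t)\exp\bigl(-\sigma^2tJ-\sigma^4L^2-o(1)\bigr).
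\]
Without the $o(1)$, the recursion has the attracting fixed point $\sigma^2t/(e^{\sigma^2tJ+\sigma^4L^2}-1)$. This tends to $1/J$ as $\sigma\to0$, uniformly for $t\in[1,2]$. Taking first $\sigma$ small and then $k$ large, we can therefore make $\liminf_nN_{k+1}$ exceed any given number below $1/J$.

Given $S_0$, the law of $(T_{k+1},\omega_{k+1})$ has expected relative entropy
\[
-h(T_{k+1}\mid S_0)+I(\omega_{k+1};S_0\mid T_{k+1})
\]
with respect to $dz\,K(z,d\omega)$. The second term is at most $I(\omega_{k+1};S_k\mid T_{k+1})\le n\sigma^4L^2/2$. Passing to the $\omega$-marginals does not increase relative entropy, so
\[
-\E\,H(\nu\,\|\,\mu)\ge h(T_{k+1}\mid S_0)-n\log G-n\sigma^4L^2/2-o(n).
\]
Choose constants $b<b_1<b_2<1/(G\sqrt J)$. As $h(T_{k+1}\mid S_0)=\log V(\sqrt{N_{k+1}})+o(n)$, we may fix $\sigma$ and $k$ so that $-\E\,H(\nu\,\|\,\mu)\ge\log V(b_2)$ for large $n$.

Let $p$ be the $\nu$-measure of $\{d\nu/d\mu\le1/V(b_1)\}$. By~(C1) we have $|\mu|\le V(C)$, and Jensen's inequality gives
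\[
-H(\nu\,\|\,\mu)\le(1-p)\log V(b_1)+p\log(|\mu|/p)\le\log V(b_1)+Cnp+1.
\]
Hence $\E p$ is bounded away from $0$. In view of~\eqref{eq:inside}, we can choose a value of $S_0$ for which $p$ is bounded away from $0$ and $(\nu\otimes\nu)\{u\cdot v'>\gamma+\e/2\}\to1$. Conditioning $\nu$ on $\{d\nu/d\mu\le1/V(b_1)\}$ gives a $b$-cluster.
\end{proof}

To find $E$ and $K$ we select a subset whose neighborhood is relatively smallest, a device familiar from Petridis' proof of Pl\"unnecke's inequalities~\cite{Petridis}.

\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
First, for each constant $t>0$ and uniformly in $z$,
\begin{equation}\label{eq:ball}
\mu\{m\in B(z,t)\}\le V(t+o(1)).
\end{equation}
Indeed, let the left-hand side be $V(s)>0$, and normalize the restriction of $\mu$ to this set. Under it, $\Cov(u,v)\le\Var m\le t^2$. By~(C2), every coupling of its two marginals then has covariance at most $t^2+o(1)$. By~(C1) and Lemma~\ref{lem:fathi}, some coupling has covariance at least $(1-o(1))s^2$. This proves~\eqref{eq:ball}, and hence $r\le a$.

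Let $z_0$ be the center of the given ball. Passing to a substantial part, we may assume that $\|m-z_0\|=a'+o(1)$ for a constant $a'\in[r,a]$. Decreasing $a$ preserves~\eqref{eq:angles}, so we may take $a'=a$. Write $m(\omega)=z_0+a\,e(\omega)+o(1)$, where $e$ is a measurable function whose values are finitely many unit vectors, each taken on a set of positive measure.

Let $\theta_0$ be the last term of~\eqref{eq:angles}. For $0<\theta<\theta_0$ and a nonempty set $F$ of values of $e$, let $E_\theta(F)$ consist of the points of $B(0,1)$ that make an angle at most $\theta$ with some element of $F$. Put
\[
G_n(\theta)^n=\min_F\frac{\lambda(E_\theta(F))}{\mu\{e\in F\}}.
\]
Taking $F$ to be the set of all values gives $G_n(\theta)\le1/r+o(1)$. For a lower bound, note that a single cone $E_\theta(\{e\})$ has volume $V(\sin\theta+o(1))$. If $z\in E_\theta(\{e(\omega)\})$, then
\begin{equation}\label{eq:near}
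\bigl\|m(\omega)-z_0-a\cos\theta\cdot z/\|z\|\bigr\|\le a\sin\theta+o(1).
\end{equation}
Counting such pairs $(z,\omega)$ in two ways and using~\eqref{eq:ball}, we get
\[
\mu\{e\in F\}\,V(\sin\theta+o(1))\le\lambda(E_\theta(F))\,V(a\sin\theta+o(1)),
\]
so $G_n(\theta)\ge1/a-o(1)$. The functions $G_n$ are nondecreasing. By Helly's selection theorem we may assume that they converge pointwise to a nondecreasing function $G\colon(0,\theta_0)\to[1/a,1/r]$.

Suppose that there is no $b$-cluster along any subsequence. Fix $0<\theta'<\theta<\theta_0$ and let $F$ attain the minimum at $\theta$. For $F'\subseteq F$ we have $\lambda(E_\theta(F'))\ge G_n(\theta)^n\mu\{e\in F'\}$, with equality for $F'=F$. Apply the weighted form of Hall's theorem to the finitely many cells cut out by the cones. It gives probability measures $K(z,\cdot)$, for $z\in E_\theta(F)$, concentrated on those $\omega$ for which $z\in E_\theta(\{e(\omega)\})$, and with $\int K(z,\cdot)\,dz\le G_n(\theta)^n\mu$. By~\eqref{eq:near}, they satisfy the assumptions of Lemma~\ref{lem:walk} with $\ell=a\sin\theta<1/\sqrt2$.

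It remains to choose $f$. Let $\beta$ be a constant with $\beta(\theta-\theta')>\log(G(\theta)/G(\theta'))$. Let $\zeta$ be a fixed nonzero Lipschitz function supported in $[\varrho,1]$, where $1/2<\varrho<1$. Write $d(z)$ for the angle from $z$ to $F$, and put $w=e^{-\beta n(\theta-\theta')/2}$. Let $f$ be the $L^2$-normalization of
\[
\|z\|^{-n/2}\zeta(\|z\|)\,g(z/\|z\|),\qquad\text{where}\quad g=\bigl(e^{-\beta n(d-\theta')_+/2}-w\bigr)_+.
\]
On the unit sphere, $g=1-w$ where $d\le\theta'$, and $\|\nabla g\|\le\frac{\beta n}2(g+w)\mathbf 1_{\{d\le\theta\}}$ almost everywhere. By the definition of $G_n$ and the choice of $\beta$,
\[
w^2\lambda(E_\theta(F))\le w^2\bigl(G_n(\theta)/G_n(\theta')\bigr)^n\lambda(E_{\theta'}(F))=o\bigl(\lambda(E_{\theta'}(F))\bigr).
\]
Thus $4\int\|\nabla g\|^2\le(\beta^2+o(1))n^2\int g^2$ on the sphere. Adding the radial derivative in polar coordinates gives
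\[
4\int\|\nabla f\|^2\le\bigl((1+\beta^2)/\varrho^2+o(1)\bigr)n^2.
\]
Also $f^2\le C^n/V(1)$, because $\{d\le\theta'\}$ contains a cap of fixed angular radius. As there is no $b$-cluster, Lemma~\ref{lem:walk} forces $(1+\beta^2)/\varrho^2\ge(bG(\theta))^{-2}$.

Put $s=bG$, so that $b/a\le s\le b/r<1$. Letting $\varrho\to1$ and letting $\beta$ decrease to its infimum, we obtain
\[
\log s(\theta)-\log s(\theta')\ge(\theta-\theta')\sqrt{s(\theta)^{-2}-1}.
\]
Hence the nondecreasing function $\arcsin s$ has derivative at least $1$ almost everywhere on $(0,\theta_0)$. It follows that $\arcsin(b/r)\ge\arcsin(b/a)+\theta_0$, contrary to~\eqref{eq:angles}.
\end{proof}

\subsection{Applying Proposition~\ref{prop:cluster} to matchings}

From now on $A$ is a measurable $1$-avoiding set. A \textit{matching} is a finite measure on pairs $(x,y)$ whose two marginals lie under $A$. For a sign $\varsigma=\pm1$, put
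\[
D(x,y)=\varsigma\,(1-\|x-y\|^2).
\]
A matching on which $D>0$ almost everywhere is \textit{short} if $\varsigma=1$ and \textit{long} if $\varsigma=-1$. It is a \textit{layer of depth} $\eta>0$ if
\begin{equation}\label{eq:layer}
D(x,y)\ge(1-1/n)\eta\qquad\text{and}\qquad D(x,y')\le\eta
\end{equation}
for all $(x,y)$ and $(x',y')$ in its support. For short layers we also require $\eta\le1$. The depth may depend on $n$ and may tend to $0$ at any rate.

\begin{lemma}\label{lem:extract}
Let $\Pi$ be a short (or long) matching of size $r$, supported in a ball of bounded radius. Then there is a short (respectively, long) layer of size $r$ and bounded depth whose marginals are at most those of $\Pi$.
\end{lemma}

\begin{proof}
Let $f_0$ and $g_0$ be the densities of the marginals. Let $\eta_0$ be a constant upper bound for $D$ on the product of their supports, with $\eta_0=1$ in the short case. Put $\eta_j=(1-1/n)^j\eta_0$.

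Suppose that we have remaining densities $f_j$, $g_j$, with $D\le\eta_j$ on the product of the supports of the corresponding measures. Run through all pairs $(Q,Q')$ of rational open balls with $D>\eta_{j+1}$ on $Q\times Q'$. Restrict the first remaining measure to $Q$ and the second to $Q'$. If both restrictions are nonzero, take their product divided by the larger of their masses, and subtract its marginals from the remaining measures. This exhausts one of the two balls. Let $\Pi_j$ be the sum of these products, and let $f_{j+1}$, $g_{j+1}$ be what remains at the end. Then $\Pi_j$ is a layer of depth $\eta_j$, and $D\le\eta_{j+1}$ on the product of the new supports.

Stop at $j=n^3$, when $\eta:=\eta_j\le\eta_0e^{-n^2}$. Let $X$, $Y$ be the final supports, and let $X_0$ be the set of $x\in X$ with $D(x,y)\ge0$ for some $y\in Y$. For such a pair $\|x-y\|\ge1/2$, so there is a signed coordinate vector $e$ with
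\[
D(x+se,y)\ge s/\sqrt n-s^2>\eta\qquad\text{for $2\sqrt n\,\eta<s\le1/(2\sqrt n)$.}
\]
For these $s$ we have $x+se\notin X$. So the points of $X_0$ with a given $e$ fill at most a fraction $4n\eta$ of any segment of length $1/(2\sqrt n)$ parallel to $e$. Hence $\lambda(X_0)\le8n^2\eta\,V(C)=o(|\Pi|)$.

For $\Pi$-almost every $(x,y)$ we have $f_{n^3}(x)=0$, or $g_{n^3}(y)=0$, or $x\in X_0$. Therefore $|\Pi|\le2\sum_{j<n^3}|\Pi_j|+\lambda(X_0)$, and one of the $\Pi_j$ has size $r$.
\end{proof}

\begin{lemma}\label{lem:layer}
Let $\Pi$ be a layer of size at least $r$ whose depth $\eta$ tends to a constant $\eta_*\ge0$. Suppose that it is supported in $B(p,a_1+o(1))\times B(q,a_2+o(1))$ for constants $a_1,a_2>0$, and put $a=\sqrt{a_1a_2}$.
\begin{enumerate}
\item If $\eta_*>0$, $0<b<r$, and
\[
\arcsin\frac br<\arcsin\frac ba+\arcsin\min\Bigl\{1,\frac{\sqrt{\eta_*}}{a\sqrt2}\Bigr\},
\]
then along a subsequence there is a probability measure $\nu\le\Pi/V(b)$ with $(\nu\otimes\nu)\{D(x,y')>0\}\to1$.
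\item If $\eta_*<4r^2$, then $a^2\ge3r^2+r\sqrt{8r^2-2\eta_*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\sqrt{a_2/a_1}$ and
\[
u=\frac{\Lambda(x-p)}{\sqrt\eta},\qquad v=\frac{\varsigma(y-q)}{\Lambda\sqrt\eta}.
\]
Let $\mu$ be $\eta^{-n/2}$ times the image of $\Pi$ under this map. It satisfies~(C1). We have the identity
\begin{equation}\label{eq:bilinear}
D(x,y')=2\eta\,u\cdot v'+D(x,q)+D(p,y')-D(p,q).
\end{equation}

Suppose for the moment that $u$ and $v$ are bounded. By~\eqref{eq:layer}, $D(x',y)-D(x,y)$ and $D(x,y')-D(x,y)$ are at most $\eta/n$ on the support. So by~\eqref{eq:bilinear}, the functions $D(x,q)/\eta$ and $D(p,y)/\eta$ have bounded oscillation there. After passing to a substantial part we thus have, for some $\gamma$,
\[
D(x,y')/\eta=2(u\cdot v'-\gamma)+O(1/n).
\]
Now~\eqref{eq:layer} gives~(C2). The number $1$ is a gap for the densities of the marginals of $\Pi$, whose squared $L^2$ norms are at most $|\Pi|$. By Lemma~\ref{lem:fourier}(1),
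\[
(\mu\otimes\mu)\{|u\cdot v'-\gamma|\le\e\}\le4n\,\eta^{-n}V(\sqrt{3\e\eta})\,|\Pi|=4n\,V(\sqrt{3\e})\,|\mu|.
\]
As $|\mu|\le V(C)$, this gives~(C3).

A $b$-cluster of $\mu$ corresponds to a probability measure $\nu\le\Pi/V(b\sqrt\eta)$ with $(\nu\otimes\nu)\{0<D(x,y')\le\eta\}\to1$. The squared distances at which $D>\eta$ are gaps, and so is $0$. Lemma~\ref{lem:fourier}(2), with $\ell\downarrow\eta$ (or with $\ell=1$ for a short layer of depth $1$), gives $1-o(1)\le16n\,V(\sqrt\eta/2)/V(b\sqrt\eta)$. Hence
\begin{equation}\label{eq:half}
\text{$\mu$ has no $b$-cluster with $b>1/2$, along any subsequence.}
\end{equation}

Assume first that $\eta_*>0$. Then $u$, $v$, and $m$ have norm at most $a/\sqrt{\eta_*}+o(1)$, and $\mu$ has size at least $r/\sqrt{\eta_*}$. Proposition~\ref{prop:cluster}, applied with a number slightly larger than $b/\sqrt{\eta_*}$, proves~(1). By~\eqref{eq:half}, the hypothesis of~(1) must fail whenever $b>b_0:=\sqrt{\eta_*}/2$. If $b_0<r$, we may let $b\downarrow b_0$ and get
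\[
\varphi_1+\varphi_2\le\arcsin(b_0/r),\qquad\text{where $\sin\varphi_1=b_0/a$ and $\sin\varphi_2=\sqrt2\,b_0/a$}
\]
and both angles are acute. Therefore
\begin{align*}
\frac{b_0^2}{r^2}\ge\sin^2(\varphi_1+\varphi_2)&=\sin^2\varphi_1+\sin^2\varphi_2+2\sin\varphi_1\sin\varphi_2\cos(\varphi_1+\varphi_2)\\
&\ge\frac{b_0^2}{a^2}\Bigl(3+2\sqrt2\sqrt{1-b_0^2/r^2}\Bigr),
\end{align*}
which is~(2).

Now assume that $\eta_*=0$. We must show that $a\ge(1+\sqrt2)r$. Fix a large constant $M$. Since $\|m\|\le(a+o(1))/\sqrt\eta$, averaging shows that some ball of radius $M$ contains $m$ for a fraction at least $(M\sqrt\eta/(a+o(1)))^n$ of $\Pi$. Restrict $\Pi$ accordingly, so that $\mu$ has size at least $rM/a$. Replace $(p,q)$ by a point of the new support, which only translates $u$ and $v$. Then $\|u+v\|\le4M$, and $u\cdot v\ge-1/n$ by~\eqref{eq:layer} and~\eqref{eq:bilinear}. So $u$ and $v$ are bounded, and the argument above applies. By Proposition~\ref{prop:cluster} and~\eqref{eq:half},
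\[
\arcsin\frac a{2rM}\ge\arcsin\frac1{2M}+\arcsin\frac1{M\sqrt2}.
\]
Letting $M\to\infty$ gives $a/r\ge1+\sqrt2$.
\end{proof}

\section{Excluding broken triples}\label{sec:triples}

A measure $\tau$ under $A$ is \textit{round}, with \textit{center} $p$ and constant \textit{radius} $a$, if it has the following two properties. First, $\|x-p\|=a+o(1)$ uniformly on its support. Second, for every constant $\e>0$ there is a constant $c>0$ such that, for large $n$,
\begin{equation}\label{eq:round}
\tau\{e\cdot(x-p)\ge\e\}\le e^{-cn}|\tau|\qquad\text{for all unit vectors $e$.}
\end{equation}
The normalization of a round measure has mean $p+o(1)$ and variance $a^2+o(1)$. Substantial parts are round with the same center and radius. If $\tau$ has size $r$, then $r\le a$.

The next lemma says that round measures that are large compared with their radii behave like the balls in \S\ref{sec:main}.

\begin{lemma}\label{lem:dichotomy}
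Let $\tau_1$, $\tau_2$ be round measures of size $r$, with radii $a_1$, $a_2$ and with centers whose distance tends to a constant $d$. Suppose that $a_1a_2<3r^2$, and put $s=d^2+a_1^2+a_2^2$. Let $\Pi$ be a matching of size $r$ with marginals at most $\tau_1$ and $\tau_2$. If $\Pi$ is short, then $s+2r^2\le1$. If $\Pi$ is long, then $s-2r^2\ge1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:round}, independent samples from the normalized $\tau_1$ and $\tau_2$ have $\|x-y\|^2\to s$ in probability. Lemma~\ref{lem:fourier}(1) with $\ell=r^2/4$ then shows that $s\ne1$.

Let $\varsigma$ be the sign of $\Pi$. Take a layer from Lemma~\ref{lem:extract}, with depth tending to $\eta_*$. Since $a^2=a_1a_2<3r^2$, Lemma~\ref{lem:layer}(2) gives $\eta_*\ge4r^2$. For $b<r$ close to $r$ we then have $b^2+\eta_*/2>a^2$, so the right-hand side of the hypothesis in Lemma~\ref{lem:layer}(1) exceeds $\pi/2$. We obtain $\nu$, with marginals at most $\tau_i/V(b)$, such that
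\[
\int D(x,y')\,d(\nu\otimes\nu)\ge-o(1).
\]
Given $\e>0$, choose $b$ so that $\log(r/b)$ is smaller than the constants $c$ in~\eqref{eq:round}. Then the means of the marginals of $\nu$ are within $\e+o(1)$ of the centers, and the integral equals $\varsigma(1-s)+O(\e)+o(1)$. We conclude that $\varsigma(1-s)>0$. This applies to every short or long matching of size $r$ with marginals at most $\tau_1$ and $\tau_2$, along any subsequence.

Apply Lemma~\ref{lem:fathi} to $x$ and $-y$. It gives a coupling of the normalized $\tau_i$ with $\E\|x-y\|^2\ge s+2r^2-o(1)$. If $s+2r^2>1$, then $\|x-y\|>1$ with probability bounded away from $0$. Restricting to this event and multiplying by $\min(|\tau_1|,|\tau_2|)$ gives a long matching of size $r$. Then $s>1$, and $\Pi$ cannot be short. The second assertion follows in the same way by applying Lemma~\ref{lem:fathi} to $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triples}]
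Let $b=0.4391$. Since $1.61\,b<0.707<1/\sqrt2$, we can fix a large $R$ with
\[
\arcsin\frac{2.61\,b}R<\arcsin\frac bR+\arcsin\frac1{R\sqrt2}.
\]
Suppose that there are counterexamples $\Theta$ for this $R$ in infinitely many dimensions.

\textit{Finding a cluster.} Let $\tau$ be the middle marginal of $\Theta$. Its image under $y\mapsto(y,y)$ is a short layer of depth $1$ and size at least $R/2.61$. Lemma~\ref{lem:layer}(1) gives a probability measure $\nu\le\tau/V(b)$ whose independent samples are less than $1$ apart with probability tending to $1$. So its variance is at most $1/2+o(1)$, and some ball of radius $\sqrt{0.55}$ has $\nu$-measure at least $1/12$. Restrict $\Theta$ to the triples whose middle point is in this ball. Now $|\Theta|\ge V(b)/12$, and $\Theta$ is supported in a ball of radius $3$ in $\R^{3n}$.

\textit{Making it round.} Fix a constant $\vartheta>0$ with $be^{-9\vartheta}>0.439$. Choose a ball $Q\subseteq\R^{3n}$, with center $(p_1,p_2,p_3)$ and radius $\varrho$, that maximizes $\Theta(Q)e^{-\vartheta n\varrho^2}$ up to a factor $2$. Then $\varrho\le3+o(1)$ and $\Theta(Q)\ge\frac12e^{-9\vartheta n}|\Theta|$. The part of $Q$ in a half-space at distance $\e$ from its center is empty or lies in a ball of radius $\sqrt{\varrho^2-\e^2}$. So it has measure at most $2e^{-\vartheta\e^2n}\Theta(Q)$.

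Restrict $\Theta$ to $Q$, and then to a substantial part on which $\|x-p_1\|$, $\|y-p_2\|$, and $\|z-p_3\|$ each vary by at most $1/n$. Along a subsequence, the three marginals $\tau_1$, $\tau_2$, $\tau_3$ are now round, with centers $p_i$ and radii $a_i$, and $\|p_i-p_j\|\to d_{ij}$. They have a common size $r\ge0.439$, and
\[
a_2^2\le0.55<0.578<3r^2.
\]

\textit{The middle marginal.} Lemma~\ref{lem:dichotomy}, applied to the diagonal matching of $\tau_2$, gives $2a_2^2+2r^2\le1$. In particular $r\le1/2$. Put $\alpha=\sqrt{1/2-r^2}$ and $\rho_0=\sqrt{1-4r^2}$. Then $a_2\le\alpha\le0.555$ and $\rho_0\le0.479$, so
\begin{equation}\label{eq:numbers}
\alpha(\alpha+\rho_0)<0.574<3r^2\qquad\text{and}\qquad\alpha<\sqrt2\,r.
\end{equation}

\textit{The two short sides.} The $(x,y)$-marginal of $\Theta$ is a short matching of size $r$. Take a layer from Lemma~\ref{lem:extract}, with depth tending to $\eta_*=1-\rho^2$, where $\rho\ge0$. Under the normalized layer, $x$ and $y$ have standard deviations $a_1+o(1)$ and $a_2+o(1)$, and $\|x-y\|\le\rho+o(1)$. Hence $a_1\le a_2+\rho$, and
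\[
a_1a_2\le\alpha(\alpha+\rho).
\]
If $\rho>\rho_0$, then $\eta_*<4r^2$, and Lemma~\ref{lem:layer}(2) and~\eqref{eq:numbers} give
\[
a_1a_2\ge3r^2+\sqrt2\,r\sqrt{\rho^2-\rho_0^2}\ge3r^2+\sqrt2\,r(\rho-\rho_0)>\alpha(\alpha+\rho),
\]
which is impossible. So $\rho\le\rho_0$, and $a_1a_2<3r^2$ by~\eqref{eq:numbers}. The same holds for $a_3a_2$. Lemma~\ref{lem:dichotomy} now gives
\begin{equation}\label{eq:short}
d_{12}^2+a_1^2+a_2^2+2r^2\le1,\qquad d_{23}^2+a_3^2+a_2^2+2r^2\le1.
\end{equation}

\textit{The long side.} Since $a_2\ge r$, we get from~\eqref{eq:short} that $a_1^2$ and $a_3^2$ are at most $1-3r^2<3r^2$. So Lemma~\ref{lem:dichotomy} also applies to the $(x,z)$-marginal of $\Theta$, which is long. Using $d_{13}^2\le2d_{12}^2+2d_{23}^2$, then~\eqref{eq:short}, and then $a_i\ge r$, we obtain
\[
1\le d_{13}^2+a_1^2+a_3^2-2r^2\le4-a_1^2-4a_2^2-a_3^2-10r^2\le4-16r^2.
\]
Thus $r\le\sqrt3/4<0.439$, a contradiction.
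\end{proof}

\section{Densities and colorings}\label{sec:consequences}

\begin{corollary}\label{cor:density}
For all large $n$,
\[
(1-0.996^n)\,m_1(\R^n)\le\mb(\R^n)\le m_1(\R^n).
\]
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives $m_1(\R^n)\le\mb(\R^n)+2.61^{-n}$. Now use~\eqref{eq:known} and $(3\sqrt3/2)/2.61<0.9955$.
\end{proof}

The next result compares arbitrary colorings, measurable or not, with colorings of the kind that the hexagonal $7$-coloring of the plane exemplifies.

\begin{corollary}\label{cor:coloring}
For all large $n$ there is a periodic coloring of $\R^n$ with at most $5n^2\chi(\R^n)$ colors in which every color class has block structure and is a union of half-open cubes of one grid.
\end{corollary}

\begin{proof}
Write $m_1=m_1(\R^n)$. By Corollary~\ref{cor:density} and averaging, some set with block structure fills a fraction at least $0.9\,m_1$ of a cube of side $n^2-2$. Repeating this piece with period $n^2$ gives a periodic set with block structure and density at least $m_1/2$. It has at most $1/V(1/2)$ blocks per unit volume.

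Let $\e=3^{-n}$. In each block keep only the points $x$ for which $B(x,\e)$ lies in the closed convex hull of the block. By Cauchy's formula and the isodiametric inequality, the hull has surface area at most $2nV(1/2)$. So the density drops by at most $2n\e$, which is $o(m_1)$ by~\eqref{eq:known}. After dilating by $1/(1-\e)$ we have a periodic set $P$ of density at least $m_1/3$. Its blocks have diameter at most $1-\e$ and are at least $1+\e$ apart.

We finish with the usual random covering argument (compare~\cite{LR,Davies2}). Divide a period cube into at most $e^{1.2n^2}$ congruent half-open cubes of diameter less than $\e/2$. Take $\lceil4n^2/m_1\rceil$ independent uniformly random translates of $P$. The expected number of small cubes whose center is uncovered is at most $e^{1.2n^2-4n^2/3}<1$, so some choice covers every center. Color each cube by the first translate that contains its center. Every point is within $\e/4$ of the center of its cube, so the color classes have block structure. The number of colors is at most $5n^2\chi(\R^n)$ by~\eqref{eq:transfer}.
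\end{proof}

Finally, Corollary~\ref{cor:density} makes the Brunn--Minkowski argument of~\cite{KMOR} available for arbitrary $1$-avoiding sets. Let $\kappa_n$ be the kissing number of $\R^n$. The classical lower bound of Chabauty, Shannon, and Wyner is $\kappa_n\ge(2/\sqrt3+o(1))^n$; see~\cite[Chapter~1]{CS}.

\begin{corollary}\label{cor:kissing}
We have $m_1(\R^n)\le(1+o(1))\,3^{-n}\kappa_n$. In particular, if $\kappa_n^{1/n}\to2/\sqrt3$, then
\[
\lim_{n\to\infty}\chi(\R^n)^{1/n}=\lim_{n\to\infty}m_1(\R^n)^{-1/n}=\frac{3\sqrt3}2.
\]
\end{corollary}

\begin{proof}
Let $A_i$ be the blocks of a measurable set with block structure, and let $C_i$ be the open $1$-neighborhood of $A_i$. The isodiametric inequality gives $\lambda(A_i)\le V(1/2)$, so $\lambda(C_i)\ge3^n\lambda(A_i)$ by the Brunn--Minkowski inequality. If $z\in C_i\cap C_j$ with $i\ne j$, then points of $A_i$ and $A_j$ at distance less than $1$ from $z$ subtend an angle greater than $\pi/3$ at $z$. Hence no point lies in more than $\kappa_n$ of the sets $C_i$, and $\mb(\R^n)\le3^{-n}\kappa_n$. The first assertion now follows from Corollary~\ref{cor:density}. The second follows from it, from~\eqref{eq:transfer}, and from the upper bound on $\chi(\R^n)$ in~\cite{Hoffman,Davies2}.
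\end{proof}

We do not know whether $m_1(\R^n)=\mb(\R^n)$ holds exactly in any dimension $n\ge2$.

\begin{thebibliography}{99}

\bibitem{ACMVZ} G. Ambrus, A. Csisz\'arik, M. Matolcsi, D. Varga, and P. Zs\'amboki, The density of planar sets avoiding unit distances, \textit{Math. Program.} 207 (2024), 303--327.

\bibitem{BPT} C. Bachoc, A. Passuello, and A. Thiery, The density of sets avoiding distance 1 in Euclidean space, \textit{Discrete Comput. Geom.} 53 (2015), 783--808.

\bibitem{Blichfeldt} H.F. Blichfeldt, The minimum value of quadratic forms, and the closest packing of spheres, \textit{Math. Ann.} 101 (1929), 605--608.

\bibitem{CM} A. Cohen and N. Mani, Clustering in typical unit-distance avoiding sets, arXiv:2407.05071.

\bibitem{CS} J.H. Conway and N.J.A. Sloane, \textit{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{CT} T.M. Cover and J.A. Thomas, \textit{Elements of Information Theory}, 2nd ed., Wiley, 2006.

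\bibitem{Croft} H.T. Croft, Incidence incidents, \textit{Eureka} 30 (1967), 22--26.

\bibitem{Davies1} J. Davies, Measurable obstructions for unmeasurable colourings, arXiv:2610.12301.

\bibitem{Davies2} J. Davies, Colouring Euclidean spaces, arXiv:2612.00608.

\bibitem{EM} A. El Alaoui and A. Montanari, An information-theoretic view of stochastic localization, \textit{IEEE Trans. Inform. Theory} 68 (2022), 7423--7426.

\bibitem{Eldan} R. Eldan, Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation, \textit{Probab. Theory Related Fields} 176 (2020), 737--755.

\bibitem{Fathi} M. Fathi, A sharp symmetrized form of Talagrand's transport-entropy inequality for the Gaussian measure, \textit{Electron. Commun. Probab.} 23 (2018); arXiv:1806.06389.

\bibitem{FW} P. Frankl and R.M. Wilson, Intersection theorems with geometric consequences, \textit{Combinatorica} 1 (1981), 357--368.

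\bibitem{Hoffman} I. Hoffman, An upper bound of $(3\sqrt3/2+o(1))^d$ for the chromatic number of Euclidean space, preprint, Zenodo, 2026, doi:10.5281/zenodo.22838283.

\bibitem{IGPBF} A. Ibiapina, C.A. Gomes, A. Pio, S. Belo, and E. Ferreira, An orthogonality inequality in $\mathbb{RP}^{n-1}$ and the double-cap conjecture, arXiv:2610.27523.

\bibitem{KMOR} T. Keleti, M. Matolcsi, F.M. de Oliveira Filho, and I.Z. Ruzsa, Better bounds for planar sets avoiding unit distances, \textit{Discrete Comput. Geom.} 55 (2016), 642--661; arXiv:1501.00168.

\bibitem{LR} D.G. Larman and C.A. Rogers, The realization of distances within sets in Euclidean space, \textit{Mathematika} 19 (1972), 1--24.

\bibitem{OV} F.M. de Oliveira Filho and F. Vallentin, Fourier analysis, linear programming, and densities of distance avoiding sets in $\R^n$, \textit{J. Eur. Math. Soc.} 12 (2010), 1417--1428.

\bibitem{PP} M. Payar\'o and D.P. Palomar, Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels, \textit{IEEE Trans. Inform. Theory} 55 (2009), 3613--3628.

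\bibitem{Petridis} G. Petridis, New proofs of Pl\"unnecke-type estimates for product sets in groups, \textit{Combinatorica} 32 (2012), 721--733.

\bibitem{Schoenberg} I.J. Schoenberg, Metric spaces and completely monotone functions, \textit{Ann. of Math.} 39 (1938), 811--841.

\end{thebibliography}

\end{document}
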